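\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ulam}{\mathrm{S}^{\mathrm{U}}}
\newcommand{\cayley}{\mathrm{S}^{\mathrm{C}}}
\newcommand{\lcs}{\mathrm{LCS}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Elementary Proofs for the LSH Distortion\\ of Ulam and Cayley Similarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The LSH distortion of a similarity is the best factor within which it can be approximated by the collision probabilities of a random hash function. For permutations of $n$ elements, Chierichetti, Giacchini, Kumar and Tani proved that the Cayley similarity has distortion $\Theta(n)$, and that the distortion of the Ulam similarity lies between $\Omega(n^{0.12})$ and $O(n/\sqrt{\log n})$. Their Cayley theorem rests on deep estimates for the characters of the symmetric group.

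We prove the Cayley theorem in about a page, for every $n$ and with an explicit constant, from the Cauchy--Schwarz inequality and the Fourier expansion on the Boolean cube. We also give short proofs of both Ulam bounds, which improve them to $\Omega(n^{1/4})$ and $O(n\log\log n/\log n)$.
\end{abstract}

\section{Introduction}

A locality-sensitive hashing (LSH) scheme for a similarity $S$ is a random function under which any two objects $x,y$ collide with probability $S(x,y)$~\cite{c02}. Many similarities have no such scheme. This led Chierichetti, Kumar, Panconesi and Terolli~\cite{ckpt} to ask for a collision probability between $S(x,y)/\Delta$ and $S(x,y)$ instead, and to call the least feasible $\Delta$ the \emph{LSH distortion} of $S$.

Chierichetti, Giacchini, Kumar and Tani~\cite{cgkt} recently studied this quantity for two similarities on permutations: the Cayley similarity, which counts cycles, and the Ulam similarity, which measures common subsequences. They determined that the first has distortion $\Theta(n)$. For the second they proved an upper bound of $O(n/\sqrt{\log n})$ and, for $n$ of the form $8^{2^k}$, a lower bound of $\Omega(n^{0.12})$.

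\paragraph{Our contributions.}
Our main purpose is to give an elementary proof of the tight Cayley bound. We also recover the other two results of~\cite{cgkt} in a stronger form.
\begin{itemize}
\item The Cayley similarity has distortion between $(n-11)/36$ and $n$, for every $n$ (Theorems~\ref{thm:cayley-ub} and~\ref{thm:cayley-lb}).
\item The Ulam similarity has distortion $O(n\log\log n/\log n)$ (Theorem~\ref{thm:ulam-ub}). A bound of $\tilde O(n/\log n)$ was suggested, without proof, in~\cite[Section 8]{cgkt}.
\item The Ulam similarity has distortion $\Omega(n^{1/4})$, with no restriction on $n$ (Theorem~\ref{thm:ulam-lb}).
\end{itemize}
No result of~\cite{cgkt} is assumed.

\paragraph{Techniques.}
The Cayley lower bound of~\cite{cgkt} first symmetrizes the collision kernel and then expands it in irreducible characters. These are bounded in five cases, using theorems of Roichman~\cite{r96} and of Larsen and Shalev~\cite{ls08}, the hook length formula, and explicit character computations. We keep the symmetrization and replace everything after it. We multiply an $n$-cycle by a subset of $2k\approx n/2$ disjoint transpositions, grouped in $k$ pairs. Taking both or neither from every pair gives one cycle, while taking exactly one from every pair gives $k+1$ cycles. The kernel can barely tell these two cases apart: Cauchy--Schwarz removes the $n$-cycle from the comparison, and what remains is a symmetric function on the Boolean cube, for which the inequality $\binom{2k}{2j}\ge\binom kj^2$ suffices.

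For the Ulam upper bound we use the record sets of~\cite{cgkt}. The hash in that paper tests whether a random element belongs to the record set. Ours outputs the set itself, and its collision probability is bounded below by a telescoping product. For the Ulam lower bound, one explicit construction replaces the computer-found instance of~\cite{cgkt} and its repeated amplification through witness matrices.

\paragraph{Related work.}
The closest work is~\cite{cgkt}, and we know of no other proofs of its theorems. Besides symmetrization and record sets, we take from it the use of positive semidefiniteness, the averaging of gaps along a common subsequence, and the idea of comparing two families of block permutations.

Encoding the parities of matched bits in a number of cycles goes back to the streaming lower bounds of Verbin and Yu~\cite{vy11}. Our count of the Fourier coefficients indexed by unions of pairs is the one used for Boolean Hidden Matching by Gavinsky, Kempe, Kerenidis, Raz and de Wolf~\cite{gkkrw}. Lemma~\ref{lem:cycles}, which we verify directly, is a special case of a formula of Cohn and Lempel~\cite{cl72}. Lemma~\ref{lem:keys} adapts an argument of Beame, Blais and Huynh-Ngoc~\cite{bbh09}, who sort lattice points by modular keys to avoid long common subsequences. The independence used in Lemma~\ref{lem:rec-lb} is the classical independence of records~\cite{r62}.

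\paragraph{Outline.}
Sections~\ref{sec:notation} and~\ref{sec:lsh} fix notation and definitions. Sections~\ref{sec:ulam-ub} and~\ref{sec:ulam-lb} treat the Ulam similarity, and Sections~\ref{sec:cayley-ub} and~\ref{sec:cayley-lb} the Cayley similarity. These last four sections are independent of one another.

\section{Notation}\label{sec:notation}

\paragraph{Permutations.}
We write $\bS_n$ for the group of permutations of $[n]=\{1,\dots,n\}$, with products composed from right to left. The number of cycles of $\pi$, including fixed points, is $c(\pi)$. We also view $\pi$ as the list $\pi(1),\dots,\pi(n)$. Then $x<_\pi y$ means that $x$ is listed before $y$, and $[x,y)_\pi:=\{z\mid x\le_\pi z<_\pi y\}$. The length of a longest common subsequence of two lists is $\lcs(\pi,\sigma)$. An expectation over a finite set refers to the uniform distribution.

\paragraph{The Boolean cube.}
For $T\subseteq[N]$ and $x\in\mathbb{F}_2^N$, let $\chi_T(x):=(-1)^{\sum_{j\in T}x_j}$. Every $f:\mathbb{F}_2^N\to\mathbb{R}$ has the Fourier expansion $f=\sum_T\hat f(T)\chi_T$, where $\hat f(T)=\E_x f(x)\chi_T(x)$.

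\section{Similarities, LSH, and Distortion}\label{sec:lsh}

The \emph{Ulam} and \emph{Cayley similarities} on $\bS_n$ are
\[
\ulam(\pi,\sigma):=\frac{\lcs(\pi,\sigma)}{n}
\qquad\text{and}\qquad
\cayley(\pi,\sigma):=\frac{c(\pi^{-1}\sigma)}{n}.
\]
Both take values in $[1/n,1]$ and equal $1$ when $\pi=\sigma$.

\begin{definition}[\cite{ckpt}]
Let $\cH$ be a distribution over functions from $\bS_n$ to a finite set. Its \emph{collision kernel} is $P_\cH(\pi,\sigma):=\Pr_{h\sim\cH}[h(\pi)=h(\sigma)]$. It \emph{$\Delta$-approximates} a similarity $S$ if $S/\Delta\le P_\cH\le S$ on all pairs. The \emph{LSH distortion} of $(\bS_n,S)$ is the least $\Delta\ge1$ for which such an $\cH$ exists.
\end{definition}

Both lower bounds use only the following standard property of collision kernels.

\begin{lemma}\label{lem:psd}
The matrix $P_\cH$ is positive semidefinite (PSD).
\end{lemma}
\begin{proof}
For real weights $(a_\pi)$ we have $\sum_{\pi,\sigma}a_\pi a_\sigma P_\cH(\pi,\sigma)=\E_{h\sim\cH}\sum_y\big(\sum_{\pi:h(\pi)=y}a_\pi\big)^2\ge0$.
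\end{proof}

\section{Upper Bound for Ulam Similarity}\label{sec:ulam-ub}

We start with the hashing scheme for the Ulam similarity.

\begin{theorem}\label{thm:ulam-ub}
The space $(\bS_n,\ulam)$ has LSH distortion $O(n\log\log n/\log n)$.
\end{theorem}

Choose $\tau\in\bS_n$ and $z\in[n]$ uniformly and independently, and call $\tau(x)$ the \emph{priority} of $x$. We hash $\pi$ to the set of records seen when it is read from $z$ onwards:
\[
\Rec_{\tau,z}(\pi):=\{y\ge_\pi z\mid \tau(y)>\tau(x)\text{ for all }x\in[z,y)_\pi\}.
\]
Let $R$ be the collision kernel of this hash. Fix $\pi,\sigma\in\bS_n$, and put $L:=\lcs(\pi,\sigma)$ and $m:=\lfloor L/2\rfloor$.

\begin{lemma}\label{lem:rec-ub}
$R(\pi,\sigma)\le L/n$.
\end{lemma}
\begin{proof}
Fix $\tau$. Suppose $z<_\pi z'$, and let $y$ have the top priority in $[z,z')_\pi$. Then $y$ lies in $\Rec_{\tau,z}(\pi)$ but not in $\Rec_{\tau,z'}(\pi)$, and the two sets agree on all elements of higher priority. So the two record sets reveal which starting point comes first: it is the one whose set contains the top element of their symmetric difference. Hence the elements $z$ with $\Rec_{\tau,z}(\pi)=\Rec_{\tau,z}(\sigma)$ appear in the same order in $\pi$ and $\sigma$, and there are at most $L$ of them.
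\end{proof}

\begin{lemma}\label{lem:rec-lb}
If $m\ge1$, then $R(\pi,\sigma)\ge \frac{m}{n^2}\,(m+1)^{m/(2n)}$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_{2m}$ be a common subsequence. Put $p(x):=\pi^{-1}(x)+\sigma^{-1}(x)$ and $p_i:=p(a_i)$, so that $0<p_1<\dots<p_{2m}\le 2n$.

Condition on $z=a_i$, where $i\le m$. Let $y_0:=z$, and let $y_1,\dots,y_r$ be any subsequence of $a_{i+1},\dots,a_{i+m}$, possibly empty. Define $U_s:=[z,y_s)_\pi\cup[z,y_s)_\sigma$ for $0\le s\le r$, and $U_{r+1}:=[n]$. These sets are nested, and for $s\le r$ we have $y_s\in U_{s+1}\setminus U_s$ and $|U_s|\le p(y_s)-p(z)$.

If $y_s$ has the top priority in $U_{s+1}$ for each $0\le s\le r$, then both record sets equal $\{y_0,\dots,y_r\}$. These $r+1$ events are independent, because the event for $y_s$ is independent of the relative order of priorities in $U_s$, which determines the earlier events. So they all occur with probability at least $\frac1n\prod_{s=1}^r(p(y_s)-p(z))^{-1}$. Different subsequences give different record sets. Summing over the subsequences and then over $i$, we obtain
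\[
R(\pi,\sigma)\ge\frac{m}{n^2}\,\E_{i\in[m]}\prod_{d=1}^m\Big(1+\frac1{p_{i+d}-p_i}\Big).
\]
Let $\theta:=m/(2n)\le 1$. For each $d\in[m]$, the average gap is $\E_i(p_{i+d}-p_i)=\frac1m\sum_{j=1}^d(p_{m+j}-p_j)\le d/\theta$. Apply the AM--GM inequality, then Jensen's inequality for the convex decreasing function $\ln(1+1/x)$, and finally Bernoulli's inequality:
\[
\E_{i\in[m]}\prod_{d=1}^m\Big(1+\frac1{p_{i+d}-p_i}\Big)
\ge\prod_{d=1}^m\Big(1+\frac\theta d\Big)
\ge\prod_{d=1}^m\Big(1+\frac1d\Big)^{\theta}=(m+1)^\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ulam-ub}]
With probability $1/2$ use the record hash, and otherwise use a uniformly random function $\bS_n\to[n]$. Distinct $\pi,\sigma$ collide with probability $P=\frac12\big(R(\pi,\sigma)+\frac1n\big)$, which is at most $L/n$ by Lemma~\ref{lem:rec-ub}.

Let $M:=4n\ln\ln n/\ln n$, and take $n$ large enough that $M\ge\sqrt n$. If $L\le3M$, then $(L/n)/P\le2L\le6M$. Otherwise $m\ge L/3>M$, so $(m+1)^{m/(2n)}\ge n^{M/(4n)}=\ln n$, and Lemma~\ref{lem:rec-lb} gives $(L/n)/P\le6n/\ln n$.
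\end{proof}

\section{Lower Bound for Ulam Similarity}\label{sec:ulam-lb}

Next we show that no scheme can do better than a fourth root of $n$.

\begin{theorem}\label{thm:ulam-lb}
For every $n\ge16$, the space $(\bS_n,\ulam)$ has LSH distortion at least $n^{1/4}/800$.
\end{theorem}

We build two families of permutations whose average similarity is much larger across the families than within them. Let $k$ be a prime and let $X:=\{0,\dots,k-1\}^2$. For $a\in\mathbb{Z}_k$, let $\rho_a$ list the points $(s,r)\in X$ in increasing order of the integer key
\[
\kappa_a(s,r):=r+(as\bmod k)\in\{0,\dots,2k-2\},
\]
with ties broken arbitrarily. Each \emph{column} $(s,0),\dots,(s,k-1)$ is a subsequence of every $\rho_a$.

\begin{lemma}\label{lem:keys}
If $a\ne a'$, then $\lcs(\rho_a,\rho_{a'})\le4k$.
\end{lemma}
\begin{proof}
The two keys of $(s,r)$ differ by $(a-a')s$ modulo $k$, so they determine $s$, and then $r$. Along a common subsequence neither key decreases, and therefore their sum strictly increases. This sum lies in $\{0,\dots,4k-4\}$.
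\end{proof}

Split $X\times X$ into the \emph{blocks} $\{x\}\times X$, for $x\in X$. For $e\in\{0,1\}$ and $a,b\in\mathbb{Z}_k$, let $\pi^e_{a,b}$ list the blocks in the order $\rho_a$, and list the inside of block $(s,r)$ in the order $\rho_{b+es}$.

\begin{lemma}\label{lem:families}
For all $a,b,a',b'$ we have $\lcs(\pi^0_{a,b},\pi^1_{a',b'})\ge k^3$. On the other hand, for each $e\in\{0,1\}$,
\[
\E_{a,b,a',b'}\lcs(\pi^e_{a,b},\pi^e_{a',b'})\le25k^2.
\]
\end{lemma}
\begin{proof}
The $k$ blocks of the column $s=b-b'$ appear in the same order in $\pi^0_{a,b}$ and $\pi^1_{a',b'}$, and each has the inner order $\rho_b$ in both. Together they form a common subsequence of length $k^3$.

Let $\ell(a,a')$ be $k^2$ if $a=a'$ and $4k$ otherwise. Its average is at most $5k$. By Lemma~\ref{lem:keys}, a common subsequence of $\pi^e_{a,b}$ and $\pi^e_{a',b'}$ meets at most $\ell(a,a')$ blocks, and has at most $\ell(b,b')$ elements in each. These two factors are independent.
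\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ulam-lb}]
By Bertrand's postulate there is a prime $k$ with $n^{1/4}/2<k\le n^{1/4}$. Replace each of the $k^4$ symbols by its own fixed run of between $1$ and $16$ new symbols, using $n$ symbols in total. This turns the lists $\pi^e_{a,b}$ into elements of $\bS_n$, and multiplies each LCS by a factor between $1$ and $16$.

Draw $\alpha,\alpha'$ from the family $e=0$ and $\beta,\beta'$ from the family $e=1$, with uniform independent indices. Let $\cH$ $\Delta$-approximate $\ulam$. Lemma~\ref{lem:psd}, with the difference of the distributions of $\alpha$ and $\beta$ as weights, gives the middle inequality in
\[
\frac{2k^3}{n\Delta}\le2\E P_\cH(\alpha,\beta)\le\E P_\cH(\alpha,\alpha')+\E P_\cH(\beta,\beta')\le\frac{2\cdot16\cdot25k^2}{n}.
\]
The outer two follow from Lemma~\ref{lem:families}. Thus $\Delta\ge k/400\ge n^{1/4}/800$.
\end{proof}

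\section{Upper Bound for Cayley Similarity}\label{sec:cayley-ub}

For completeness we include the easy half of the Cayley theorem, with the argument of~\cite{cgkt}.

\begin{theorem}\label{thm:cayley-ub}
The space $(\bS_n,\cayley)$ has LSH distortion at most $n$.
\end{theorem}
\begin{proof}
Under a uniformly random function $\bS_n\to[n]$, distinct $\pi,\sigma$ collide with probability $1/n$. This lies between $\cayley(\pi,\sigma)/n$ and $\cayley(\pi,\sigma)$.
\end{proof}

\section{Lower Bound for Cayley Similarity}\label{sec:cayley-lb}

We now come to the main proof of the paper.

\begin{theorem}\label{thm:cayley-lb}
For every $n$, the space $(\bS_n,\cayley)$ has LSH distortion at least $(n-11)/36$.
\end{theorem}

We may assume $n\ge8$. Let $k:=2\lfloor n/8\rfloor$, so that $k$ is even and $4k\le n\le4k+7$. Let $\gamma$ be the $n$-cycle $i\mapsto i+1 \pmod n$, and consider the $2k$ disjoint transpositions
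\[
t_{2i-1}:=(4i-3\;\;\;4i-1),\qquad t_{2i}:=(4i-2\;\;\;4i),\qquad i\in[k].
\]
For $x\in\mathbb{F}_2^{2k}$ let $t^x:=\prod_j t_j^{x_j}$, so that $t^xt^y=t^{x+y}$. For $b\in\mathbb{F}_2$ let
\[
Z_b:=\{x\in\mathbb{F}_2^{2k}\mid x_{2i-1}+x_{2i}=b\text{ for all }i\in[k]\}.
\]

\begin{lemma}\label{lem:cycles}
The permutation $\gamma t^x$ has one cycle if $x\in Z_0$, and $k+1$ cycles if $x\in Z_1$.
\end{lemma}
\begin{proof}
The action of $\gamma t^x$ on the block $\{1,2,3,4\}$ depends only on the bits $x_1x_2$:
\[
\begin{array}{ll@{\qquad\quad}ll}
00: & 1\to2\to3\to4\to5, & 10: & 1\to4\to5\ \text{ and }\ 2\leftrightarrow3,\\[2pt]
11: & 1\to4\to3\to2\to5, & 01: & 1\to2\to5\ \text{ and }\ 3\leftrightarrow4.
\end{array}
\]
The other $k-1$ blocks of four behave in the same way, and $\gamma t^x$ agrees with $\gamma$ beyond $4k$. So one cycle runs through all the blocks, and block $i$ contributes one further cycle exactly when $x_{2i-1}\ne x_{2i}$.
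\end{proof}

Now let $\cH$ $\Delta$-approximate $\cayley$, and define
\[
K(\pi,\sigma):=\E_{\alpha,\beta\in\bS_n}P_\cH(\alpha\pi\beta,\alpha\sigma\beta),
\qquad \phi(\pi):=K(\id,\pi).
\]
By Lemma~\ref{lem:psd}, $K$ is an average of PSD matrices, and hence PSD. It is unchanged when both arguments are multiplied by the same permutation, on the left or on the right. Therefore $K(\pi,\sigma)=\phi(\pi^{-1}\sigma)$, and $\phi$ is invariant under conjugation. Since $\cayley(\alpha\beta,\alpha\pi\beta)=c(\pi)/n$, we also have
\begin{equation}\label{eq:phi}
\phi(\id)=1\qquad\text{and}\qquad\frac{c(\pi)}{n\Delta}\le\phi(\pi)\le\frac{c(\pi)}{n}.
\end{equation}
We measure how well $\phi$ separates $Z_0$ from $Z_1$ by
\[
D(\pi):=\E_{x\in Z_0}\phi(\pi t^x)-\E_{x\in Z_1}\phi(\pi t^x).
\]
The next two lemmas show that this difference is largest at the identity, and that it is small there.

\begin{lemma}\label{lem:cs}
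$|D(\pi)|\le D(\id)$ for every $\pi\in\bS_n$.
\end{lemma}
\begin{proof}
As $K$ is PSD, there are vectors $v_\pi$ with $\langle v_\pi,v_\sigma\rangle=\phi(\pi^{-1}\sigma)$. Put
$u_\pi:=\E_{x\in Z_0}v_{\pi t^x}-\E_{x\in Z_1}v_{\pi t^x}$.
Invariance under conjugation gives
\[
\langle v_{\pi t^x},v_{\sigma t^y}\rangle=\phi(t^x\pi^{-1}\sigma t^y)=\phi(\pi^{-1}\sigma t^{x+y}).
\]
If $x\in Z_a$ and $y\in Z_b$ are uniform and independent, then $x+y$ is uniform in $Z_{a+b}$. It follows that $\langle u_\pi,u_\sigma\rangle=2D(\pi^{-1}\sigma)$. By Cauchy--Schwarz, $2|D(\pi)|\le\|u_\id\|\,\|u_\pi\|=2D(\id)$.
\end{proof}

\begin{lemma}\label{lem:cube}
$D(\id)\le2/k$.
\end{lemma}
\begin{proof}
Let $f(x):=\phi(t^x)$. Its Fourier coefficients $\hat f(T)=\E_{x,y}\chi_T(x)\chi_T(y)K(t^x,t^y)$ are nonnegative, because $K$ is PSD. The conjugacy class of $t^x$ depends only on the number of ones in $x$. So $f$ is a symmetric function, and we may write $\hat f(T)=w_{|T|}$. Evaluating the Fourier expansion at $0$ gives
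\[
\sum_{r=0}^{2k}\binom{2k}{r}w_r=f(0)=1.
\]
The average of $\chi_T$ over $Z_b$ is $(-1)^{bj}$ if $T$ is a union of $j$ of the pairs $\{2i-1,2i\}$, and is $0$ if $T$ splits a pair. Since $k$ is even, every odd $j\in[k]$ satisfies $0<j<k$, and thus $\binom{2k}{2j}\ge\binom kj^2\ge k\binom kj$. Therefore
\[
D(\id)=2\sum_{j\text{ odd}}\binom kj w_{2j}\le\frac2k\sum_{j\text{ odd}}\binom{2k}{2j}w_{2j}\le\frac2k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cayley-lb}]
Lemma~\ref{lem:cycles} and~\eqref{eq:phi} give the first inequality below, and Lemmas~\ref{lem:cs} and~\ref{lem:cube} give the second:
\[
\frac{k+1}{n\Delta}-\frac1n\le-D(\gamma)\le\frac2k.
\]
Rearranging and using $n\le4k+7$, we conclude that
\[
\Delta\ge\frac{k(k+1)}{k+2n}\ge\frac{k(k+1)}{9(k+2)}\ge\frac{k-1}{9}\ge\frac{n-11}{36}.\qedhere
\]
\end{proof}

\section{Conclusions and Open Questions}

The linear distortion of the Cayley similarity can be read off from an abelian subgroup of $\bS_n$ and one of its cosets, once the kernel has been symmetrized. Our bounds leave the leading constant between $1/36$ and $1$. For the Ulam similarity a polynomial gap remains, between $n^{1/4}$ and $n\log\log n/\log n$. The authors of~\cite{cgkt} expect the answer to be $\tilde\Theta(\sqrt n)$, and we do not know whether even $O(n^{1-\varepsilon})$ holds for some constant $\varepsilon>0$.

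\end{document}
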